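# The exact consistency strength of Kalikow's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a negative answer to Kalikow's problem is equiconsistent with an ω-Erdős cardinal. This closes the gap between Shelah's upper and lower bounds. We also replace Cohen forcing in Shelah's theorem by an arbitrary ccc forcing, continuous maps by Borel maps, and eventual equality on $2^\omega$ by any Borel orbit equivalence relation.

## 1. Known and new results

The space $\lambda^\omega$ carries the product of the discrete topologies, and $=^*$ is eventual equality. The statement $\mathrm{KL}(\lambda,\kappa)$ says that there are maps $F_n:\lambda^n\to\kappa$ such that $F(y)=\langle F_n(y{\restriction}n):n<\omega\rangle$ satisfies
$$y=^*y'\iff F(y)=^*F(y')\qquad(y,y'\in\lambda^\omega).$$
Kalikow [Ka] proved $\mathrm{KL}(\aleph_1,2)$ and asked whether $\mathrm{KL}(\mathfrak c,2)$ is a theorem of ZFC, where $\mathfrak c=2^{\aleph_0}$.

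The best previous results that I know of are due to Shelah [Sh].

- If $\lambda\to(\omega_1\cdot\omega)^{<\omega}_{2^\kappa}$, then adding at least $\lambda$ Cohen reals forces $\neg\mathrm{KL}(\lambda,\kappa)$. This is his main theorem. He remarks, without proof, that $\lambda\to(\omega^2)^{<\omega}_{2^\kappa}$ suffices.
- If $\lambda\le\mathfrak c$ and the infinite free subset property fails at $\lambda$, then $\mathrm{KL}(\lambda,2)$. This gives $\mathrm{KL}(\aleph_n,2)$ for all $n$. With work of Silver [Si] and Devlin–Paris [DP], it shows that $\neg\mathrm{KL}(\mathfrak c,2)$ requires a cardinal $\lambda\to(\omega)^{<\omega}_2$ in $L$.
- From measurable cardinals, and again by Cohen forcing, $\neg\mathrm{KL}(\mathfrak c,2)$ is consistent with $\mathfrak c=\aleph_{\omega+1}$.

Dougherty [Do] studied the related problem of narrow Borel coverings of $\lambda^\omega$ in Cohen and random extensions.

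We derive our main results from a partition property. The *Baire maps* $\lambda^\omega\to\kappa$ form the smallest class that contains the maps depending on finitely many coordinates and is closed under pointwise limits of sequences, with $\kappa$ discrete. Every Borel map $\lambda^\omega\to\omega$ is Baire (see §2).

**Definition.** Let $\langle c_s:s\in\lambda^{<\omega}\rangle$ be maps $\lambda^\omega\to\kappa$. A strictly increasing sequence $z=(a_0,b_0,a_1,b_1,\dots)$ in $\lambda$ is *homogeneous* if, for every $n$, the map $c_{z\restriction 2n}$ is constant on
$$K_n=\{a_n,b_n\}\times\{a_{n+1},b_{n+1}\}\times\cdots .$$
The statement $\Pi(\lambda,\kappa)$ says that every such family of Baire maps has a homogeneous sequence.

**Theorem A.** *Let $\kappa$ be infinite and $\lambda\to(\omega)^{<\omega}_\kappa$. Then every $\kappa^+$-cc forcing forces $\Pi(\lambda,\kappa)$ and $\neg\mathrm{KL}(\lambda,\kappa)$.*

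**Theorem B.** *The following are equiconsistent over ZFC:*

1. *there is $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$;*
2. $\neg\mathrm{KL}(\mathfrak c,2)$;
3. $\mathrm{MA}+\Pi(\mathfrak c,\omega)$.

*Moreover, let $\eta_L$ be the least $\lambda$ such that $L\models\lambda\to(\omega)^{<\omega}_2$, or $\infty$ if there is none. In every ccc forcing extension of $L$, for infinite $\lambda$ and $2\le\kappa<\eta_L$,*
$$\mathrm{KL}(\lambda,\kappa)\iff \lambda\le\kappa^{\aleph_0}\ \text{ and }\ \lambda<\eta_L .$$

Thus the partition hypothesis of Theorem A is optimal for $\kappa=\omega$.

**Theorem C.** *Assume $\Pi(\lambda,\omega)$. Let a Polish group act continuously on a Polish space $Z$, with Borel orbit relation $E$. Then no Borel map $\lambda^\omega\to Z$ reduces $=^*$ to $E$.*

**Theorem D.** *Relative to infinitely many measurable cardinals, $\mathrm{MA}+\mathfrak c=\aleph_{\omega+1}+\neg\mathrm{KL}(\aleph_\omega,\omega)$ is consistent.*

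Copying conditions along indiscernibles, one coordinate at a time, is Shelah's idea. Two points allow us to go further. First, the chain condition alone makes the copies compatible (Lemma 4). Second, we stretch $\omega$ indiscernibles to order type $\omega\times\mathbb Z$ and run a category argument over the resulting ill-founded model. Well-foundedness is needed only on sets of indiscernibles of order type $\omega$.

We write $q\le p$ when $q$ is stronger than $p$. Juxtaposition denotes concatenation, and $y^{\ge n}=(y_n,y_{n+1},\dots)$. The sequence $y^\circ$ is $y$ with its first entry replaced by $0$.

## 2. Consequences of the partition property

By induction on their construction, Baire maps are closed under forming $h(c_1,\dots,c_k)$ for arbitrary $h:\kappa^k\to\kappa$. They are also closed under precomposition with $y\mapsto uy$ and $y\mapsto uy^\circ$, for finite $u$.

In particular, the sets with Baire indicator form a σ-algebra. Each open set is a countable union of sets determined by finitely many coordinates, so this σ-algebra contains the Borel sets. Hence every Borel map $c:\lambda^\omega\to\omega$ is Baire, since $c=\lim_k\min(c,k)$.

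**Lemma 1.** *Assume $\Pi(\lambda,\kappa)$, with $\kappa$ infinite. Suppose $F:\lambda^\omega\to\kappa^\omega$ has Baire coordinates and $y=^*y'$ implies $F(y)=^*F(y')$. Then $F$ is constant on a product of two-element sets. In particular, $\mathrm{KL}(\lambda,\kappa)$ fails.*

*Proof.* For $s=(a_0,b_0,\dots,a_{n-1},b_{n-1})$, let $c_s(y)$ record, for each $u\in\prod_{i<n}\{a_i,b_i\}$, both $F(uy){\restriction}n$ and the finite set
$$\{(k,F(uy)(k)):F(uy)(k)\ne F(uy^\circ)(k)\}.$$
These records can be coded in $\kappa$. The map $c_s$ is Baire, because it is the limit of the maps obtained by restricting the displayed set to $k<m$.

Take a homogeneous sequence. For $u$ as above and $y\in K_{n+1}$, the sequences $F(ua_ny)$ and $F(ub_ny)$ arise from $F(u0y)$ by the same finite change. They are therefore equal. So $F$ is constant on each $=^*$-class within $K_0$.

Also, for $y\in K_0$, the value $F(y){\restriction}n$ depends only on $y{\restriction}n$. Thus for $x,y\in K_0$ and every $n$,
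$$F(x){\restriction}n=F\big((x{\restriction}n)\,y^{\ge n}\big){\restriction}n=F(y){\restriction}n.\qquad\square$$

**Proof of Theorem C.** We use convergent products of group elements, an idea familiar from proofs of the Kechris–Louveau theorem on $E_1$ [KL].

Let $G$ be the group. Fix complete compatible metrics and enumerated countable bases for $G$ and $Z$. Since $E$ is Borel, the map $(x,x')\mapsto\{g:gx=x'\}$ into the closed subsets of $G$ is Borel [BK, Theorem 7.1.2]. The Kuratowski–Ryll-Nardzewski theorem then gives a Borel $\delta:E\to G$ with $\delta(x,x')\cdot x=x'$.

Let $F$ be Borel, with $y=^*y'\Rightarrow F(y)\,E\,F(y')$. Put $h_u(y)=\delta(F(uy^\circ),F(uy))$. For $u,v$ of equal finite length, define Borel maps $g_{u,v}:\lambda^\omega\to G$ by
$$g_{\emptyset,\emptyset}=1,\qquad g_{u\alpha,v\beta}(y)=h_v(\beta y)\,h_v(\alpha y)^{-1}\,g_{u,v}(\alpha y).$$
By induction, $g_{u,v}(y)\cdot F(uy)=F(vy)$.

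For $s=(u_0,v_0,\dots,u_{n-1},v_{n-1})$, let $c_s(y)$ record:

- the first basic set $U\ni h_v(y)$ with $\operatorname{diam}(UU^{-1}g_{u,v}(y))\le2^{-n}$;
- the first basic subset of $Z$ of diameter at most $2^{-n}$ that contains $F(vy)$.

For fixed $U$, the diameter condition is a closed condition on $g_{u,v}(y)$. So $c_s$ is Borel.

Take a homogeneous sequence, and put $a=(a_n)$, $b=(b_n)$ and $g_n=g_{a\restriction n,b\restriction n}(a^{\ge n})$. If $U$ is the first component of the constant value on $K_n$, then $g_n,g_{n+1}\in UU^{-1}g_n$. Hence $(g_n)$ converges to some $g$. By the second component, $g_n\cdot F(a)=F((b{\restriction}n)a^{\ge n})$ is within $2^{-n}$ of $F(b)$. Therefore $g\cdot F(a)=F(b)$, although $a$ and $b$ differ everywhere. $\square$

## 3. Codes and absoluteness

A *code* for a map $\eta^\omega\to\kappa$ consists of a nonempty well-founded tree $T\subseteq\omega^{<\omega}$ and a function $f_t:\eta^{k_t}\to\kappa$, with $k_t<\omega$, for each leaf $t$. We require every other node $t$ to have all the successors $ti$, $i<\omega$.

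An *evaluation* at $y\in\eta^\omega$ is a function $v:T\to\kappa$ such that:

- $v(t)=f_t(y{\restriction}k_t)$ if $t$ is a leaf;
- $v(ti)=v(t)$ for all sufficiently large $i$ otherwise.

By well-foundedness there is at most one evaluation at $y$. A code is *total* if it has an evaluation at every $y$. It then defines the map $y\mapsto v(\emptyset)$. Every Baire map has a total code.

Given an evaluation, let $m(t)$ be the least $m$ such that $v(ti)=v(t)$ for all $i\ge m$, with $m(t)=0$ at leaves. Call $(v(t),m(t))$ the *state* of $t$ at $y$.

A homogeneous sequence $z$ for a family $\langle C_s\rangle$ of total codes is *tame* if, for every $n$, the state of each node of $C_{z\restriction2n}$ is a locally constant function on $K_n$.

**Lemma 2.** *Let $W$ be a transitive model of $\mathrm{ZFC}^-$ in which $\langle C_s:s\in\eta^{<\omega}\rangle$ is a family of total codes.*

*(a) The codes are total in $V$.*

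*(b) If there is a tame homogeneous sequence in $V$, then $W$ satisfies that there is a homogeneous sequence.*

*Proof.* Consider a system in $W$ of constraints on countably many unknowns, with values in a set of $W$, where each constraint involves finitely many unknowns. Its solutions are the branches of a tree in $W$. By absoluteness of well-foundedness, a solution in $V$ yields one in $W$.

(a) Suppose a code has no evaluation at $y$. Choose a node $t$, maximal under extension, whose subtree has no evaluation. Then $t$ is not a leaf, the nodes properly extending $t$ have an evaluation $v$, and $\langle v(ti):i<\omega\rangle$ is not eventually constant.

Take as unknowns the entries of $y$, the states of these nodes, and integers $j(i)>i$ with $v(tj(i))\ne v(ti)$. The requirements form a system as above. For example, the last one consists of the constraints "if $j(i)=j$, then $v(tj)\ne v(ti)$". A solution in $W$ contradicts totality in $W$.

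(b) The unknowns are the entries of $z$ and, for $n<\omega$ and $t\in\omega^{<\omega}$, an integer $m_{n,t}$ and a locally constant function $d_{n,t}:2^\omega\to\kappa$, given by a finite table. The constraints are:

- $z$ is strictly increasing, and each $d_{n,\emptyset}$ is constant;
- if $t$ is a leaf of $C_{z\restriction2n}$ with a $k$-ary function $f_t$, then $d_{n,t}(\varepsilon)=f_t(\langle z_{2(n+i)+\varepsilon(i)}:i<k\rangle)$ for all $\varepsilon$ (one constraint for each $n,t,k$);
- if $t$ is a non-leaf node of $C_{z\restriction2n}$ and $i\ge m_{n,t}$, then $d_{n,ti}=d_{n,t}$.

A tame homogeneous sequence gives a solution, by compactness of $K_n$. So there is a solution in $W$. For this solution, $t\mapsto d_{n,t}(\varepsilon)$ is the evaluation at the point of $K_n$ selected by $\varepsilon$. Hence its $z$ is homogeneous. $\square$

## 4. Indiscernibles

We use the following standard facts, due to Silver, Schmerl and Baumgartner (see [Wi, §1]). The least $\eta$ with $\eta\to(\omega)^{<\omega}_\kappa$ is inaccessible, exceeds $\kappa$, and satisfies $\eta\to(\omega)^{<\omega}_\mu$ for all $\mu<\eta$. Moreover, if $C\subseteq\eta$ is club and $f(u)<\min u$ for all nonempty finite $u\subseteq C$, then $f$ has an infinite homogeneous subset of $C$.

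Fix this $\eta$, for an infinite $\kappa$, and a $\kappa^+$-cc forcing $P$. Let $\mathfrak A=(H(\chi),\in,<^*,\eta,\kappa,P,\dots)$ be a structure in a countable language, where $\chi$ is large and regular and $<^*$ is a well-order. Then $\mathfrak A$ has definable Skolem functions. For tuples, $\bar u<\bar v$ means that every entry of $\bar u$ is below every entry of $\bar v$.

The next lemma is standard.

**Lemma 3.** *There are $\kappa^+<x_0<x_1<\dots<\eta$ such that, for every $i$, increasing tuples of equal length from $\{x_j:j\ge i\}$ have the same type in $\mathfrak A$ over the ordinals below $x_i$.*

*Proof.* Let $C$ be the club of cardinals in $(\kappa^+,\eta)$. Code pairs $(\varphi,\bar\alpha)$, consisting of a formula and a tuple of ordinals, by nonzero ordinals, so that members of $C$ are closed under the coding.

For increasing tuples $\bar u<\bar v$ of equal length, let $f(\bar u\cup\bar v)$ be the least code of a pair with $\bar\alpha<\bar u$ for which $\varphi(\bar\alpha,\bar u)$ and $\varphi(\bar\alpha,\bar v)$ have different truth values. Put $f=0$ if there is no such pair, and on sets of odd size.

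On an infinite homogeneous set $f$ vanishes, since three tuples cannot have pairwise different truth values. To finish, compare any two given tuples with a third tuple above both. $\square$

**Lemma 4.** *Let $\tau$ be a Skolem term and let $\bar u<\bar v<\bar v'<\bar w$ be increasing tuples of the $x_i$, with $|\bar v|=|\bar v'|$. If $\tau(\bar u,\bar v,\bar w)\in P$, then it is compatible with $\tau(\bar u,\bar v',\bar w)$.*

*Proof.* Suppose not. Then $\bar v$ is nonempty. By indiscernibility we may arrange that there are tuples $\bar u<\bar v_0<\bar v_1<\bar v_2<\bar w$ of the $x_i$ such that, writing $p(\bar\alpha)=\tau(\bar u,\bar\alpha,\bar w)$, the conditions $p(\bar v_i)$ are pairwise incompatible.

Order $\eta^{|\bar v|}$ by maximum and then lexicographically. For $\xi<\kappa^+$, as long as possible, let $\bar\alpha_\xi$ be the least tuple such that $p(\bar\alpha_\xi)$ is a condition incompatible with $p(\bar v_2)$ and with all $p(\bar\alpha_\zeta)$, $\zeta<\xi$. This sequence is definable from $\bar u,\bar v_2,\bar w$.

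We show by induction that $\bar\alpha_\xi$ exists and $\bar\alpha_\xi<\bar v_0$. For $\zeta<\xi$, Lemma 3 with parameters $\bar u,\bar\alpha_\zeta$ turns $p(\bar\alpha_\zeta)\perp p(\bar v_2)$ into $p(\bar\alpha_\zeta)\perp p(\bar v_0)$. So $\bar v_0$ is a candidate at stage $\xi$. Hence $\bar\alpha_\xi$ exists and $\max\bar\alpha_\xi<\min\bar v_1$.

The tuples $(\min\bar v_1,\bar v_2,\bar w)$ and $(\min\bar v_0,\bar v_2,\bar w)$ have the same type over $\xi,\bar u$. Therefore $\max\bar\alpha_\xi<\min\bar v_0$.

We have built an antichain of size $\kappa^+$, a contradiction. $\square$

## 5. Proof of Theorem A

Let $\eta\le\lambda$ be as in §4. Baire maps on $\lambda^\omega$ restrict to Baire maps on $\eta^\omega$. By Lemma 1 it therefore suffices to show that $P$ forces $\Pi(\eta,\kappa)$.

Suppose not. After restricting $P$ below a condition, there is a name $\dot C$ forced to be a family $\langle\dot C_s:s\in\eta^{<\omega}\rangle$ of total codes with no homogeneous sequence. Take $\chi$ large enough that $H(\chi)$ satisfies this forcing statement. Include $\dot C$ as a constant of $\mathfrak A$, and take the $x_i$ from Lemma 3.

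### Step 1. The stretched model

Order $I=\omega\times\mathbb Z$ lexicographically, and call $\{n\}\times\mathbb Z$ its $n$-th *block*. Let $M$ be the countable Ehrenfeucht–Mostowski model generated by $I$, in which increasing tuples from $I$ have the same types as increasing tuples of the $x_i$.

For $J\subseteq I$, let $M_J\prec M$ be the Skolem hull of $J$. If $J$ has order type $\omega$, then $M_J$ is isomorphic to the hull of the $x_i$ in $\mathfrak A$, so it is well-founded.

The group $\mathbb Z^\omega$ acts on $I$ by $\gamma(n,i)=(n,i+\gamma_n)$, and hence on $M$ by automorphisms. For each $e\in M$, the element $\gamma e$ depends on only finitely many coordinates of $\gamma$.

Let $\kappa^M$ and $P^M$ denote the sets of elements that $M$ regards as members of $\kappa$ and $P$. By Lemma 3, a term with value below $\kappa$ takes the same value on all increasing tuples. Consequently:

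$(*)$ $\kappa^M\subseteq M_J$ for every infinite $J$, and $\mathbb Z^\omega$ fixes $\kappa^M$ pointwise.

In particular, the natural numbers of $M$ are standard.

### Step 2. The space of generic filters

Let $X$ be the set of filters on $P^M$ that meet every dense set belonging to $M$. It is a $G_\delta$ subset of $2^{P^M}$, and hence a Polish space. The sets $[p]=\{g\in X:p\in g\}$ are nonempty and form a base. The group $\mathbb Z^\omega$ acts on $X$ by homeomorphisms.

Let $g\in X$ and let $J\subseteq I$ have order type $\omega$. Every maximal antichain in $M_J$ is the range of a function on $\kappa$ in $M_J$. By $(*)$, all its members in the sense of $M$ lie in $M_J$. So $g\cap M_J$ meets it. Since $g\cap M_J$ is also upward closed and pairwise compatible in $M_J$, it is an $M_J$-generic filter.

Identifying $M_J$ with its transitive collapse, we obtain a transitive model
$$W_{J,g}=M_J[g\cap M_J]\models\mathrm{ZFC}^-.$$
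In this model $\dot C$ is a family of total codes with no homogeneous sequence.

For $s\in I^{<\omega}$, the conditions in $g$ decide membership in the tree of $\dot C_s$, the arities of its leaf functions, and their values on tuples from $I$. This defines a code $C_s^g$ with arguments in $I$ and values in $\kappa^M$. If $s\in J^{<\omega}$, then on arguments from $J$ it agrees with the corresponding code of $W_{J,g}$. By Lemma 2(a), it has an evaluation at every $y\in J^\omega$.

Because $\gamma\in\mathbb Z^\omega$ is an automorphism fixing $\dot C$ and each element of $\kappa^M$, we have:

$(**)$ If $\gamma$ fixes $s$, then $C_s^g$ and $C_s^{\gamma^{-1}g}$ have the same tree. The evaluation of $C_s^g$ at $\gamma y$ equals that of $C_s^{\gamma^{-1}g}$ at $y$, whenever either exists.

Put $a_n=(n,0)$ and $a=(a_n)_{n<\omega}$. Let $s$ be a sequence of length $2n$ from the first $n$ blocks. The entries of $s$ and $a^{\ge n}$ together have order type $\omega$. So for $t\in\omega^{<\omega}$ we may define
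$$\Phi_{s,t}(g)=\text{the state of }t\text{ in }C_s^g\text{ at }a^{\ge n},$$
with a dummy value if $t$ is not in the tree.

There are countably many such functions, each with countable range. The relation "$v$ is the evaluation of $C_s^g$ at $a^{\ge n}$" is Borel in $(g,v)$. Hence the fibres of $\Phi_{s,t}$ are analytic and have the Baire property. We can therefore fix dense open sets $O_n\subseteq X$ such that every $\Phi_{s,t}$ is locally constant on the subspace $Y=\bigcap_nO_n$.

### Step 3. Constructing a filter

We choose conditions $p_0\ge q_0\ge p_1\ge q_1\ge\cdots$ in $P^M$ and positive integers $\ell_n$. Write
$$b_n=(n,\ell_n),\qquad s_n=(a_0,b_0,\dots,a_{n-1},b_{n-1}).$$
Let $\sigma_n\in\mathbb Z^\omega$ translate the $n$-th block by $\ell_n$ and fix the other blocks. Let $\Gamma_n$ be the finite set of products of subsets of $\{\sigma_0,\dots,\sigma_{n-1}\}$.

Start with any $p_0$. Given $p_n$ and $\ell_0,\dots,\ell_{n-1}$, choose $q_n\le p_n$ such that:

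1. $q_n$ extends a member of the $n$-th dense set of $M$, in a fixed enumeration;
2. $[\gamma^{-1}q_n]\subseteq O_n$ for every $\gamma\in\Gamma_n$;
3. $\Phi_{s_n,\emptyset}$ is constant on $Y\cap[q_n]$.

Each requirement holds on a dense open set of conditions, so this is possible.

Write $q_n=\tau(\bar u,\bar v,\bar w)$, where $\bar v$ lies in the $n$-th block, $\bar u$ in earlier blocks and $\bar w$ in later blocks. Choose $\ell_n>0$ so large that $\bar v<\sigma_n\bar v$. By Lemma 4, transferred to $M$, the conditions $q_n$ and $\sigma_nq_n$ are compatible. Let $p_{n+1}$ extend both.

Let $g$ be the filter generated by the $q_n$. By (1), $g\in X$. For $\varepsilon\in2^\omega$, put $\gamma_\varepsilon=(\varepsilon(n)\ell_n)_{n<\omega}$.

**Claim.** *If $\varepsilon$ vanishes below $n$, then $q_n\in\gamma_\varepsilon^{-1}g$.*

By induction on $k\ge n$, we have $q_k\le\gamma q_n$ for every product $\gamma$ of a subset of $\{\sigma_n,\dots,\sigma_{k-1}\}$. Indeed, $q_{k+1}\le q_k\le\gamma q_n$ and $q_{k+1}\le\sigma_kq_k\le\sigma_k\gamma q_n$. Since $\gamma_\varepsilon q_n$ depends on only finitely many coordinates of $\varepsilon$, the claim follows.

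Now take any $\varepsilon$ and $n$. Write $\gamma_\varepsilon=\gamma\gamma_{\varepsilon'}$, where $\gamma\in\Gamma_n$ and $\varepsilon'$ vanishes below $n$. By the claim and (2),
$$\gamma_\varepsilon^{-1}g\in[\gamma^{-1}q_n]\subseteq O_n.$$
Thus $\varepsilon\mapsto\gamma_\varepsilon^{-1}g$ maps $2^\omega$ into $Y$. This map is continuous, because the truth of $\gamma_\varepsilon p\in g$ depends on finitely many coordinates of $\varepsilon$.

### Step 4. The contradiction

Let $z=(a_0,b_0,a_1,b_1,\dots)$ and let $J$ be its range. Then $J$ has order type $\omega$.

The points of $K_n$ are the sequences $\gamma_\varepsilon a^{\ge n}$ with $\varepsilon$ vanishing below $n$. Such a $\gamma_\varepsilon$ fixes $s_n$. By $(**)$, the state of a node $t$ of $C_{s_n}^g$ at this point is
$$\Phi_{s_n,t}(\gamma_\varepsilon^{-1}g).$$
This is locally constant in $\varepsilon$. For $t=\emptyset$ it is constant, by the claim and (3).

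So $z$ is a tame homogeneous sequence for the family of codes of $W_{J,g}$. By Lemma 2(b), that model has a homogeneous sequence. This contradiction proves Theorem A. $\square$

**Remark.** Since $\eta\to(\omega)^{<\omega}_\mu$ for all $\mu<\eta$, the theorem covers every $\theta$-cc forcing with $\theta<\eta$. It does not extend to all $\eta$-cc forcings. The collapse $\mathrm{Col}(\omega,{<}\eta)$ makes $\eta=\aleph_1$, so it forces $\mathrm{KL}(\eta,2)$ by Kalikow's theorem.

## 6. Proof of Theorem B

The lower bound is essentially known. Lemma 5 is Shelah's positive theorem when $\kappa\le\omega$, and we give a shorter proof. Lemma 6 is the argument of [Si] and [DP].

Let $S(\lambda)$ say that there is an algebra on $\lambda$ with countably many finitary operations such that, for every $y\in\lambda^\omega$ and all but finitely many $i$, the element $y_i$ is generated by $\{y_j:j>i\}$.

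**Lemma 5.** *If $S(\lambda)$ holds, $\kappa\ge2$ and $\lambda\le\kappa^{\aleph_0}$, then $\mathrm{KL}(\lambda,\kappa)$.*

*Proof.* First, $\mathrm{KL}(\omega,2)$ holds: send $y$ to the indicator of $\{\langle i,y_i\rangle:i<\omega\}$, using an injective pairing with $\langle i,k\rangle>i$. By composition we may therefore assume that $\kappa$ is infinite. Fix distinct $e_\alpha\in\kappa^\omega$ for $\alpha<\lambda$.

Write the set of terms as an increasing union of finite sets $\mathcal T_n$, where $\mathcal T_n$ uses only the variables $v_0,\dots,v_{n-1}$. Let $\mathcal S_n$ be the finite set of terms obtained from a member of $\mathcal T_n$ by at most $n$ successive substitutions of members of $\mathcal T_n$ for variables. Call a term an *$i$-term* if it uses only variables $v_j$ with $j>i$.

Let $t_i(y)$ be the least $n>i$, if any, such that $y_i=\tau(y)$ for an $i$-term $\tau\in\mathcal T_n$. Let $\tau_i(y)$ be the first such term. Define $F_n(y{\restriction}n)$ to list, for each $i$ with $t_i(y)=n$, the entry
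$$\big(i,\ \tau_i(y),\ \langle e_{\sigma(y)}{\restriction}n:\sigma\in\mathcal S_n\text{ an }i\text{-term}\rangle\big).$$
These lists can be coded in $\kappa$.

Each $i$ contributes at most one entry. That entry and its time of appearance depend only on $y^{\ge i}$. Hence $y=^*y'$ implies $F(y)=^*F(y')$.

Conversely, suppose $F(y)=^*F(y')$. For all $i$ beyond some $m$, both sequences produce the same entry for $i$, at the same time $t_i$. Fix $j>m$. There are infinitely many $i\ge j$ such that $n:=t_i\ge t_k$ for all $k\in[j,i]$.

For such an $i$, start with $\tau_j$ and substitute $\tau_k$ for $v_k$, for $k=j+1,\dots,i$ in turn. The result is an $i$-term $\sigma\in\mathcal S_n$ with $\sigma(y)=y_j$ and $\sigma(y')=y'_j$. So $e_{y_j}{\restriction}n=e_{y'_j}{\restriction}n$ for arbitrarily large $n$, and $y_j=y'_j$. $\square$

**Lemma 6.** *If $\lambda<\eta_L$ is an infinite cardinal, then $S(\lambda)$ holds in $V$.*

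*Proof.* Let $\delta=(\lambda^+)^L$. Let $f:[\lambda]^{<\omega}\to2$ be the $<_L$-least colouring with no infinite homogeneous set in $L$. By absoluteness of well-foundedness, it has none in $V$. Both $\lambda$ and $f$ are definable in $L_\delta$. As operations, take the Skolem functions of $L_\delta$ restricted to $\lambda$, replacing values outside $\lambda$ by $0$.

Given $y$, let $N_i$ be the hull of $\{y_k:k\ge i\}$ in $L_\delta$, with transitive collapse $L_{\delta_i}$. The $\delta_i$ are non-increasing, so they are eventually constant. It suffices to show that $\delta_i=\delta_{i+1}$ implies $y_i\in N_{i+1}$.

Otherwise the inclusion $N_{i+1}\subseteq N_i$ induces an elementary map $j:L_{\delta_i}\to L_{\delta_i}$. It fixes the collapses $\bar\lambda,\bar f$ of $\lambda,f$, and its critical point $\mu_0$ is below $\bar\lambda$. Put $\mu_k=j^k(\mu_0)$. For every finite set $u$ of the $\mu_k$, the model $L_{\delta_i}$ satisfies
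$$\forall w\in[\mu_0]^{<\omega}\quad \bar f(w\cup u)=\bar f(w\cup j(u)).$$
Applying powers of $j$, we see that the colour of a finite set of the $\mu_k$ is unchanged when the indices in a final segment are all raised by one. Every $n$-element set arises from $\{\mu_0,\dots,\mu_{n-1}\}$ by such moves. So the $\mu_k$ form a homogeneous set for $\bar f$. Undoing the collapse gives one for $f$, a contradiction. $\square$

**Proof of Theorem B.** Assume (1) and let $\eta$ be the least such cardinal. It is inaccessible, so the usual ccc iteration forces $\mathrm{MA}+\mathfrak c=\eta$. Theorem A gives (3). Lemma 1 shows that (3) implies (2). If (2) holds, Lemmas 5 and 6 give $\eta_L\le\mathfrak c$, so (1) holds in $L$.

Now work in a ccc extension of $L$. The implication from right to left is Lemmas 5 and 6. Conversely, $\mathrm{KL}(\lambda,\kappa)$ implies $\lambda\le\kappa^{\aleph_0}$, by considering constant sequences. It also implies $\lambda<\eta_L$, by Theorem A applied in $L$ with $\max(\kappa,\aleph_0)$ in place of $\kappa$. $\square$

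## 7. Proof of Theorem D

Let $\mathrm{Pol}(\lambda)$ be the following statement, a relative of the principle $(\circledast)^\lambda$ of [Sh]:

> For every structure in a countable language whose universe includes $\lambda$, there are uncountable sets $X_n\subseteq\lambda$ such that, for all $n\le k$, all members of $X_n\times\dots\times X_k$ have the same type over $B_n=\bigcup_{i<n}X_i$.

**Lemma 7.** *If $\mathrm{Pol}(\lambda)$ holds, then every ccc forcing $P$ forces $\neg\mathrm{KL}(\lambda,\omega)$.*

*Proof.* Suppose, after restricting $P$, that $\dot F$ is forced to be a witness. In the extension, the following two relations on pairs of finite sequences of equal length are well-founded.

- Put $(ut,vt)$ below $(u,v)$ if $t$ is nonempty and $F_{|ut|}(ut)\ne F_{|ut|}(vt)$. Let $r$ be the rank function.
- Consider only pairs $(u,v)$ with $F_i(u{\restriction}i)=F_i(v{\restriction}i)$ for all $i\le|u|$. Among these, put $(u\alpha,v\beta)$ below $(u,v)$ if $\alpha\ne\beta$. Let $R$ be the rank function.

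Apply $\mathrm{Pol}(\lambda)$ to $(H(\chi),\in,<^*,P,\dot F,\dot r,\dot R)$. Fix $x\in\prod_nX_n$, and let $N_n$ be the hull of $B_n\cup\{x_k:k\ge n\}$. For $\alpha\in X_n$, replacing $x_n$ by $\alpha$ and fixing the other generators defines an elementary map $\pi_\alpha:N_n\to N_{n+1}$.

We construct $u_n,v_n\in\prod_{i<n}X_i$, conditions $p_n\in N_n$ and strictly decreasing ordinals $\rho_n$ such that
$$p_n\Vdash\ \dot F(u_nx^{\ge n})=\dot F(v_nx^{\ge n})\ \text{ and }\ \dot R(u_n,v_n)=\rho_n .$$
This will be a contradiction. Start with any $p_0\in N_0$ deciding $\dot R(\emptyset,\emptyset)$.

At stage $n$, the name $\dot R(u_n,v_n)$ has only countably many possible values. So $\rho_n$ lies in the hull of $B_n$, and every $\pi_\alpha$ fixes it. For $k\ge n$ put
$$w_k=u_nx_nx_{n+1}\cdots x_k,\qquad w'_k=u_n\,0\,x_{n+1}\cdots x_k.$$
Choose $k$ and $q\le p_n$ in $N_n$ so that $q$ decides $\dot r(w_k,w'_k)$ with the least possible value. Then $q$ forces $\dot F_{j+1}(w_j)=\dot F_{j+1}(w'_j)$ for every $j>k$. Otherwise, by elementarity, an extension of $q$ in $N_n$ would give a smaller value. Strengthen $q$ within $N_n$ to decide $\dot F_i(w_k{\restriction}i)$ for all $i\le k+1$.

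Apply $\pi_\alpha$ to each of these statements about finite sequences. The condition $\pi_\alpha(q)$ forces that $\dot F(u_n\alpha x^{\ge n+1})$ begins with the decided values and afterwards agrees with $\dot F(u_n0x^{\ge n+1})$. It also forces that this sequence equals $\dot F(v_n\alpha x^{\ge n+1})$, and that $\dot R(u_n,v_n)=\rho_n$.

By the ccc, there are $\alpha\ne\beta$ in $X_n$ with $\pi_\alpha(q)$ and $\pi_\beta(q)$ compatible. Put $u_{n+1}=u_n\alpha$ and $v_{n+1}=v_n\beta$. Let $p_{n+1}\in N_{n+1}$ be a common extension that decides $\dot R(u_{n+1},v_{n+1})$. It forces the required equality, and the decided value is below $\rho_n$. $\square$

It remains to obtain $\mathrm{Pol}(\aleph_\omega)$ with GCH. We recall the standard construction, which uses Laver's ideal in the manner of Shelah [Sh2].

Let $U$ be a normal measure on $\mu$, let $\nu<\mu$ be regular and uncountable, and let $G\subseteq\mathrm{Col}(\nu,{<}\mu)$ be generic. Let $D$ consist of the ground-model sequences $d=\langle d_\alpha:\alpha\in B\rangle$ with $B\in U$ and $d_\alpha\in\mathrm{Col}(\nu,[\alpha,\mu))$. Order $D$ by shrinking $B$ and strengthening the $d_\alpha$. In $V[G]$, decreasing sequences in $D$ of length less than $\nu$ lie in $V$, so they have lower bounds. By genericity, each set $A_d=\{\alpha\in B:d_\alpha\in G\}$ is unbounded in $\mu$.

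For every $A\subseteq\mu$ in $V[G]$, densely many $d$ have $A_d\subseteq A$ or $A_d\cap A=\emptyset$. To see this, fix $d$ and a collapse condition $p$. For $U$-almost all $\alpha$, choose $q_\alpha\le p\cup d_\alpha$ deciding $\alpha\in\dot A$. By normality, the decision and the part $p'$ of $q_\alpha$ below $\alpha$ are constant on a set in $U$. The upper parts form $d'\le d$, and $p'\le p$ forces that $d'$ is as required.

Now assume GCH. Let $\mu_0=\omega$ and let $\mu_1<\mu_2<\cdots$ be measurable. Force with the full-support iteration of the collapses $\mathrm{Col}(\mu_{i-1}^+,{<}\mu_i)$, $i\ge1$. As usual, GCH is preserved and $\sup_i\mu_i$ becomes $\aleph_\omega$. Each $\mu_i$ is still measurable before its own stage, and later stages add no $\mu_i$-sequences. So the final model has a poset $D_i$ as above for each $\mu_i$, with lower bounds for decreasing sequences of length at most $\mu_{i-1}$.

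Fix a structure, elements $d_i\in D_i$, and a formula $\varphi(\bar u,y_n,\dots,y_k)$ with $n\ge1$, where $\bar u$ ranges below $\mu_{n-1}$ and $y_i$ below $\mu_i$. For $i=k,k-1,\dots,n$ in turn, strengthen $d_i$ so that, for each choice of the earlier variables, the truth value is constant on $A_{d_i}\times\dots\times A_{d_k}$. There are at most $\mu_{i-1}$ such choices, so closure permits this.

Repeat for all the countably many triples $(\varphi,n,k)$ and take lower bounds. The sets $X_n=A_{d_{n+1}}$ witness $\mathrm{Pol}(\aleph_\omega)$.

Finally, force $\mathrm{MA}+\mathfrak c=\aleph_{\omega+1}$ by a ccc forcing and apply Lemma 7. $\square$

One question remains open here: whether $\mathrm{KL}(\lambda,2)$ implies $S(\lambda)$ in ZFC. Theorem B and Lemma 6 show that it does in every ccc extension of $L$.
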